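\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\eop}{\hfill$\Box$\vskip 2mm}

\begin{document}
\title{Cluster ensembles at roots of unity:\\ Langlands duality and supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction, main results and first examples}

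Quantum cluster varieties were introduced by V. Fock and A. Goncharov \cite{FG}. At a root of unity they acquire a large center: Theorem 3.11 of \cite{FG} constructs a Frobenius map to the classical variety, given by $Y_i\mapsto X_i^N$. There the order $N$ must be odd, prime to the multipliers, and prime to the entries of all exchange matrices in the mutation class. Parts 5--7 of their main conjecture, Conjecture 4.8, predict the behavior of the canonical basis at roots of unity. For $N$ odd and prime to the multipliers, Mandel \cite{M} proved that the Frobenius map respects theta functions.

We remove all restrictions on the seed and on the root of unity. The center is always a classical cluster variety, but in general a different one. As the order varies, it ranges from the original variety to its Langlands dual. In every case the Frobenius map takes theta functions to theta functions. Thus one quantum basis specializes to the canonical bases of both members of a Langlands dual pair.

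Our main result is that this matching persists to the {\it second order} at the root of unity. At $q=1$ it upgrades the Frobenius congruence of \cite{FG}, Section 4.1, which holds modulo $p$, to a congruence of corresponding coefficients modulo $p^{2\nu}$ at the level $p^\nu$. The order two is optimal. For the moduli space ${\mathcal M}_{0,d+3}$ we prove that the order three holds.

\subsection{Quantum seeds}

\begin{definition}
A quantum seed $\ii$ consists of a finite rank lattice $\Lambda$, a skew-symmetric form $\omega:\Lambda\times\Lambda\to\Z$, linearly independent vectors $e_i\in\Lambda$, and positive integers $r_i$ such that
$$
\eps_i(v):=\omega(v,e_i)/r_i\in\Z\qquad\mbox{for all } v\in\Lambda .
$$
Its exchange matrix is $\eps_{ij}:=\eps_j(e_i)$.
\end{definition}

A seed of \cite{FG} gives a quantum seed as follows. Keep the non-frozen basis vectors, multiply the form by a sufficiently divisible integer $c$, and put $r_i=c/d_i$. Their parameter $q$ is then our $q^c$. The compatible pairs of \cite{BZ} also give quantum seeds.

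Put $\A=\Z[q^{\pm1}]$ and $q_i=q^{r_i}$. The quantum torus $\T$ has an $\A$-basis $X_v$, $v\in\Lambda$, with $X_uX_v=q^{\omega(u,v)}X_{u+v}$. We use the quantum dilogarithm
\begin{equation}\label{psi}
\Psi_q(x)=\prod_{s\geq1}(1+q^{2s-1}x)^{-1}=\exp\sum_{j\geq1}\frac{(-1)^{j-1}x^j}{j(q^j-q^{-j})},\qquad \Psi_i:=\Psi_{q_i}(X_{e_i}).
\end{equation}
Writing $a=\eps_i(v)$, one has
\begin{equation}\label{ad}
\Psi_iX_v\Psi_i^{-1}=
\begin{cases}
X_v\prod_{s=1}^{-a}(1+q_i^{2s-1}X_{e_i})&\mbox{if } a\leq0,\\[1mm]
X_v\prod_{s=1}^{a}(1+q_i^{1-2s}X_{e_i})^{-1}&\mbox{if } a\geq0.
\end{cases}
\end{equation}
The mutation $\ii\to\ii'$ in a direction $k$ replaces $e_k$ by $-e_k$, and each other $e_i$ by $e_i+[\eps_{ik}]_+e_k$, where $[a]_+=\max(a,0)$.

Let $R$ be a commutative domain with a homomorphism $\A\to R$, and let $\T_R=\T\otimes_\A R$. Formula (\ref{ad}) defines an isomorphism $\mu_k=\Ad\,\Psi_k$ from the skew field of fractions attached to $\ii'$ to the one attached to $\ii$. We denote by $\LL_R(\ii)$ the ring of elements which are Laurent polynomials after every sequence of mutations. For $q=1$ it is the ring of regular functions on the classical cluster variety with the character lattice $\Lambda$.

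\subsection{The center at an arbitrary root of unity}

Fix an integer $\ell\geq1$. Put
$$
\ell_i=\frac{\ell}{\gcd(\ell,r_i)},\qquad \wt\Lambda=\{v\in\Lambda \mid \omega(v,\Lambda)\subset\ell\Z\}.
$$
The {\it $\ell$-dual seed} $\wt\ii$ has the lattice $\wt\Lambda$, the restriction of the form $\omega$, and
$$
\wt e_i=\ell_ie_i,\qquad \wt r_i=\ell_i^2r_i .
$$
Indeed, $\wt e_i\in\wt\Lambda$, and $\wt\eps_i=\eps_i/\ell_i$ is integral on $\wt\Lambda$. We mark all objects attached to $\wt\ii$ by a tilde. So $\wt\T$ is a subalgebra of $\T$.

\begin{theorem}\label{A}
Let $\ii$ be any quantum seed, and suppose that $q^2$ has order $\ell$ in the domain $R$. Then $\wt\T_R$ is the center of $\T_R$. Every composition of mutations of $\ii$ restricts on it to the same composition of mutations of $\wt\ii$. Hence $\LL_R(\wt\ii)$ consists of the elements of $\LL_R(\ii)$ which are central in $\T_R$.
\end{theorem}

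We call the inclusion $\LL_R(\wt\ii)\subset\LL_R(\ii)$ the {\it Frobenius map}. The formulas for $\wt\ii$ involve $q$ only through $q^\ell$, which equals $\pm1$ in $R$. If $q^\ell=1$, they are the classical formulas. Over $\C$, the case $q^\ell=-1$ reduces to this one by rescaling the monomials, see Lemma \ref{sign}.

The new exchange matrix is $\wt\eps_{ij}=\ell_i\eps_{ij}/\ell_j$. There are two extreme cases.

\vskip 1mm
i) If $\ell$ is prime to all $r_i$, then $\wt\eps=\eps$. For odd $\ell$, the restriction to $\ell\Lambda\subset\wt\Lambda$ is the Frobenius map of \cite{FG}.

ii) If $\ell$ is divisible by all $r_i$, then $\wt\eps_{ij}=-\eps_{ji}$. This is the Langlands dual matrix.

\subsection{Canonical bases and congruences}

Put $Q=\sum\Z e_i$, $\wt Q=\sum\Z\wt e_i$ and $P=\sum\Z_{\geq0}e_i$. Each $m\in\Lambda$ labels a {\it theta function} $\vt_m=X_m+\ldots$. It is a series supported in $m+P$. We give the definition in Section 3, and show there that its coefficients lie in $\A$. Let
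$$
\Phi:=\Phi_\ell(q^2),
$$
where $\Phi_\ell$ is the cyclotomic polynomial.

\begin{theorem}\label{B}
Let $\ii$ be any quantum seed, and $\ell$ any positive integer.

a) Given $m_1,\ldots,m_s\in\wt\Lambda$, write
$$
\vt_{m_1}\cdots\vt_{m_s}=\sum a_vX_v=\sum b_v\vt_v,\qquad
\wt\vt_{m_1}\cdots\wt\vt_{m_s}=\sum \wt a_vX_v=\sum \wt b_v\wt\vt_v .
$$
If $v\in m_1+\ldots+m_s+\wt Q$, then
\begin{equation}\label{main}
a_v\equiv\wt a_v,\qquad b_v\equiv\wt b_v\qquad \mbox{\rm modulo } \Phi^2 .
\end{equation}
For all other $v$ one has $\wt a_v=\wt b_v=0$ and $a_v\equiv b_v\equiv0$ modulo $\Phi$. In particular, $\vt_m\equiv\wt\vt_m$ modulo $\Phi$ for every $m\in\wt\Lambda$.

b) If $m\notin\wt\Lambda$ and $v\in\wt\Lambda$, the coefficient of $X_v$ in $\vt_m$ is divisible by $\Phi$.
\end{theorem}

So at a root of unity the projection of the quantum torus onto its center is diagonal in the theta basis. An element is central exactly when its theta expansion involves only labels from $\wt\Lambda$.

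Now set $q=1$. Fix $m_1,\ldots,m_s\in\Lambda$ and $v\in m_1+\ldots+m_s+Q$. For $N\geq1$ consider the product $\vt_{Nm_1}\cdots\vt_{Nm_s}$. Let $a(N)$ be either the sequence of its coefficients at $X_{Nv}$, or the sequence of its coefficients at $\vt_{Nv}$.

\begin{corollary}\label{C}
Let $p$ be an odd prime, and $p^\rho$ its largest power dividing one of the $r_i$. If $p^\nu$ divides $N$ and $\nu>\rho$, then
$$
a(N)\equiv a(N/p)\quad\mbox{\rm modulo } p^{2(\nu-\rho)} .
$$
In particular, the modulus is $p^{2\nu}$ whenever $p$ divides no $r_i$.
\end{corollary}

\begin{theorem}\label{D}
Let $\ii$ be of type $A_d$, and let $p\geq5$ be a prime. If $p^\nu$ divides $N$ and $\nu\geq1$, then $a(N)\equiv a(N/p)$ modulo $p^{3\nu}$.
\end{theorem}

The last theorem gives the ring versions of parts 5--7 and 9 of Conjecture 4.8 of \cite{FG}, at every root of unity and for arbitrary multipliers. Its hypothesis is recalled in Section 5.2. It holds, for instance, for acyclic seeds and for seeds of finite type.

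\begin{theorem}\label{E}
Suppose that $\ii$ has a reddening sequence. Then the $\vt_m$, $m\in\Lambda$, form an $R$-basis of $\LL_R(\ii)$ for every domain $R$ over $\A$. In particular, $\LL_R(\ii)=\LL_\A(\ii)\otimes_\A R$. If $q^2$ has order $\ell$ in $R$, the center of $\LL_R(\ii)$ is $\LL_R(\wt\ii)$, and it has the basis $\vt_m=\wt\vt_m$, $m\in\wt\Lambda$.
\end{theorem}

{\bf Remark}. Three questions are left aside. We do not prove that theta functions span $\LL_R(\ii)$ when there is no reddening sequence. We do not determine all seeds for which the third order congruence holds. Finally, we make no claim about positivity, which can fail for quantum theta functions when the multipliers are unequal \cite{CFM}.

\subsection{Examples}

{\bf Example 1}. Let $\Lambda=\Z e_1\oplus\Z e_2$, $\omega(e_1,e_2)=3$ and $(r_1,r_2)=(1,3)$. This seed is of type $G_2$. If $q$ is a primitive cube root of unity, the torus is commutative. However $\mu_1$ multiplies $X_{e_2}$ by $1+X_{e_1}^3$, while at $q=1$ the factor is $(1+X_{e_1})^3$. Accordingly, the pair $(\eps_{12},\eps_{21})=(1,-3)$ is replaced by $(3,-1)$.

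\vskip 2mm
{\bf Example 2}. {\it The modulus $\Phi^2$ is optimal.} Take a seed with one vector $e$ and $r=1$, and take $m\in2\Lambda$ with $\omega(m,e)=-4$. For $\ell=2$ and $v=m+2e$, the coefficients of $\vt_m$ and $\wt\vt_m$ are
$$
a_v=q^4+q^2+2+q^{-2}+q^{-4},\qquad \wt a_v=q^4+q^{-4}.
$$
Their difference is $q^{-2}\Phi^2$.

\vskip 2mm
{\bf Example 3}. {\it Theorem \ref{D} does not extend to all seeds.} For the quiver with two vertices and three arrows, the cluster variable created by three alternating mutations has the $F$-polynomial
$$
F=\frac{((1+x)^3+x^3y)^3+x^8y^3}{1+x}.
$$
The powers of this variable are theta functions. The coefficient of $x^{3N}y^N$ in $F^N$ is
$$
a(N)=\sum_j\binom Nj\binom{3N-3j}{N-3j}\binom{5N}j .
$$
We find $a(1)=3$ and $a(7)=1053405$. The difference is $7^2\cdot21498$, which is not divisible by $7^3$.

\vskip 2mm
{\bf Example 4}. The product of the five cluster variables of type $A_2$ is $(1+x)(1+y)(1+x+y)/xy$. The constant terms of its powers are the Ap\'ery numbers $\sum_j\binom Nj^2\binom{N+j}j$. More generally, Theorem \ref{D} applies to the constant terms of the powers of
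$$
\prod_i\frac{z_{\sigma(i)}-z_{\sigma(i+1)}}{z_i-z_{i+1}}
$$
on ${\mathcal M}_{0,d+3}$, for any permutation $\sigma$. McCarthy, Osburn and Straub \cite{MOS} use such constant terms to describe the leading coefficients of Brown's cellular integrals, and conjecture the congruence modulo $p^{3\nu}$ for those coefficients.

\subsection{Earlier work}

For odd orders prime to the multipliers, the identity between $\vt_{\ell m}$ and the Frobenius image of $\vt_m$ is Theorem 4.3 of \cite{M}. That paper also proves the classical congruence modulo $p$. Under the same restriction, Frobenius centers of cluster algebras and upper cluster algebras were constructed in \cite{NTY} and \cite{HLY}. The latter paper computes the reduced trace, and notes that base change for upper cluster algebras was not known. For sink-recurrent seeds, H. Liu and T. Liu \cite{LL} identify the center at a suitable root of unity with the functions on the dual cluster variety. The numbers $\ell_i$ are modeled on Lusztig's Frobenius homomorphism \cite{L}.

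Theta bases are due to Gross, Hacking, Keel and Kontsevich \cite{GHKK}. We describe them in the language of Kontsevich and Soibelman \cite{KS}. For skew-symmetric seeds over $\A$, integrality, mutation invariance and the basis property were proved by Davison and Mandel \cite{DM}. The two-sided bound used in Section 5.2 follows an idea of Qin \cite{Qin}.

For a single vector $e_i$, congruence (\ref{main}) is Clark's congruence for $q$-binomial coefficients \cite{Cl}. Straub \cite{St} proved congruences of this kind, with an explicit next term, for $q$-analogs of the Ap\'ery numbers. Integrality statements of a similar shape occur for curve counts on log Calabi--Yau surfaces \cite{BBG}. We are not aware of an earlier second order result for general theta functions.

\subsection{Plan of the paper}

Theorem \ref{A} is proved in Section 2. Section 3 constructs theta functions over $\A$. Section 4 contains the proofs of Theorem \ref{B} and Corollary \ref{C}. Theorem \ref{E} is proved in Section 5, and Theorem \ref{D} in Section 6.

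\section{The Frobenius map}

\paragraph{Proof of Theorem \ref{A}.}
Since $X_uX_v=q^{2\omega(u,v)}X_vX_u$, the center of $\T_R$ is $\wt\T_R$. Passing to the $\ell$-dual commutes with mutations of seeds, because
$$
\wt e_i+[\wt\eps_{ik}]_+\wt e_k=\ell_i(e_i+[\eps_{ik}]_+e_k).
$$
The element $q_k^2$ has order $\ell_k$ in $R$, and $\wt q_k=q_k^{\ell_k^2}=\pm1$. We have
$$
\prod_{s=1}^{\ell_k}(1+q_k^{\pm(2s-1)}x)=1+\wt q_k\,x^{\ell_k}.
$$
Indeed, the product is invariant under $x\mapsto q_k^2x$, so only its two extreme terms survive. If $v\in\wt\Lambda$, then $\ell_k$ divides $\eps_k(v)$. Grouping the factors in (\ref{ad}) in blocks of length $\ell_k$, we get
$$
\mu_k(X_v)=X_v(1+\wt q_kX_{\wt e_k})^{-\wt\eps_k(v)} .
$$
As $\wt q_k^{\,2}=1$, this is formula (\ref{ad}) for $\wt\ii$. The last claim follows, since a fraction of elements of $\wt\T_R$ which lies in $\T_R$ is central, and so lies in $\wt\T_R$. \eop

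Consider now the torus $\wt\T$ over $\C[t^{\pm1}]$, where $t=q^\ell$.

\begin{lemma}\label{sign}
There is a function $\chi:\wt\Lambda\to\C^*$ such that $t\mapsto-t$, $X_v\mapsto\chi(v)X_v$ is a ring automorphism fixing the series $\wt\Psi_i$ of all seeds obtained from $\wt\ii$ by mutations.
\end{lemma}

{\bf Proof}. We need
$$
\chi(u+v)=(-1)^{\omega(u,v)/\ell}\chi(u)\chi(v),\qquad \chi(\wt e_i)=(-1)^{\wt r_i/\ell}.
$$
A quadratic refinement of $\omega/\ell$ modulo $2$ solves the first equation. Since the $\wt e_i$ are linearly independent, we can multiply it by a character to solve the second. For $a=\wt\eps_{ik}$ we then have $\chi(\wt e_i+a\wt e_k)=(-1)^{(a^2+a)\wt r_k/\ell}\chi(\wt e_i)=\chi(\wt e_i)$, and also $\chi(-\wt e_k)=\chi(\wt e_k)$. So the second equation survives mutations. \eop

This automorphism identifies the specializations $t=1$ and $t=-1$. By the functoriality of the construction in the next section, it multiplies $\wt\vt_m$ by $\chi(m)$.

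\section{Theta functions}

\subsection{The definition}

Let $P^+=P-\{0\}$, and give each $e_i$ degree one. Let ${\mathfrak g}=\prod_{n\in P^+}{\mathfrak g}_n$ be a complete graded Lie algebra over $\Q$. Given a linear function $\theta:\Lambda\to\R$, every $g\in\exp{\mathfrak g}$ has a unique factorization
\begin{equation}\label{fact}
g=g_+^\theta\, g_0^\theta\, g_-^\theta ,
\end{equation}
in which the logarithms of the factors are supported on $\theta>0$, $\theta=0$ and $\theta<0$. For $v\in\Lambda$ put $\theta_v=\omega(\cdot,v)$. The next lemma is from \cite{KS}, see also \cite{GHKK}, Section 1.2.

\begin{lemma}\label{KS}
For each $\gamma\in{\mathfrak g}$ there is a unique $g\in\exp{\mathfrak g}$ such that
\begin{equation}\label{norm}
(\log g_0^{\theta_n})_n=\gamma_n\qquad\mbox{for all } n\in P^+ .
\end{equation}
The element $g$ and its factors (\ref{fact}) are functorial for graded Lie algebra homomorphisms.
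\end{lemma}

{\bf Proof}. We have $\theta_n(n)=0$. So by the Campbell--Hausdorff formula the left side of (\ref{norm}) is $(\log g)_n$ plus a universal combination of brackets of components of smaller degree. Hence the equations have a unique solution, found by induction on the degree. \eop

Take ${\mathfrak g}_n=\Q(q)X_n$ with the commutator bracket, and $\gamma=\sum_i\log\Psi_i$. From now on $g$ denotes the resulting element. For a series $f$ supported in finitely many translates of $P$, put
$$
f_\theta=(g_+^\theta)^{-1}f\,g_+^\theta,\qquad c_v(f)=\mbox{the coefficient of $X_v$ in $f_{\theta_v}$},\qquad \cc(f)=\sum_vc_v(f)X_v .
$$
The operator $\cc-1$ raises the degree. So $\cc$ has the inverse $\sum_{j\geq0}(1-\cc)^j$.

\begin{definition}
The theta function with the label $m$ is $\vt_m:=\cc^{-1}(X_m)$.
\end{definition}

Thus $f=\sum c_v(f)\vt_v$ for every $f$. The series $\vt_m$ is unchanged if we replace $\Lambda$ by a sublattice containing $m$ and $Q$. Multiplying $\omega$ and all $r_i$ by a positive integer $b$ has the effect of substituting $q^b$ for $q$.

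\vskip 2mm
{\bf Remark}. Up to the choice of the sign of $\omega$, these are the theta functions of \cite{GHKK}, \cite{M} and \cite{DM}. Indeed, $g$ encodes the cluster scattering diagram, and $f_\theta$ is the expansion of $f$ at $\theta$. To any given order, a broken line with final exponent $v$ ending close to $\theta_v$ has no bends, as in the proof of Proposition 6.4 of \cite{GHKK}. So the sums over broken lines satisfy $c_v(\vt_m)=\delta_{vm}$.

\subsection{Integrality}

Let $H$ be the set of $h\in\exp{\mathfrak g}$ such that all series $hX_vh^{-1}$ have coefficients in $\A$. It is a closed subgroup, and it contains the $\Psi_i$ by (\ref{ad}).

\begin{proposition}\label{int}
The factors (\ref{fact}) of any element of $H$ lie in $H$, and $g\in H$. Hence the operator $\cc$ and the series $\vt_m$ are defined over $\A$.
\end{proposition}

{\bf Proof}. Call a term $aX_n$ {\it admissible} if $[aX_n,\T]\subset\T$. If $h\in H$, the terms of lowest degree in $h-1$ are admissible. Conversely, for an admissible $aX_n$ there is a power series $1+aX_n+\ldots$ in $X_n$ which lies in $H$. This is clear if $X_n$ is central. Otherwise $\omega(\Lambda,n)=b\Z$ with $b>0$, and $a=\sum a_jq^j/(q^b-q^{-b})$ with $a_j\in\Z$. Then $\prod_j\Psi_{q^b}(q^jX_n)^{a_j}$ is such a series, by (\ref{ad}).

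Let $h\in H$. Suppose that $h=h_+h_0h_-h'$, where all four factors lie in $H$, the first three have the supports required in (\ref{fact}), and $h'-1$ starts in degree $j$. The terms of degree $j$ of $h'$ are admissible. Absorb the corresponding power series into $h_+$, $h_0$ or $h_-$. This increases $j$, and in the limit we obtain the first claim.

Suppose next that $h\in H$ agrees with $g$ in degrees less than $j$. For $n$ of degree $j$, the $n$-component of $\log g-\log h$ is
$$
\delta_n=\gamma_n-(\log h_0^{\theta_n})_n .
$$
It suffices to show that $\delta_n$ is admissible, for then $h$ can be corrected in degree $j$ within $H$.

Factor $h_0^{\theta_n}$ once more, using a linear function whose kernel in $Q$ is $Q\cap\Q n$. The middle factor $h_{00}$ lies in $H$. If $u,u'\in\ker\theta_n$ and $u+u'\in\Q n$, then $\omega(u,u')=0$. So on the Lie algebra supported on $\ker\theta_n$, the projection to the ray of $n$ kills all brackets. Therefore $\log h_{00}$ is the part of $\log h_0^{\theta_n}$ lying on this ray. The part $\gamma'$ of $\gamma$ on this ray is either zero or some $\log\Psi_i$. Hence $\exp(\gamma')h_{00}^{-1}\in H$. This element has the form $1+\delta_n+\ldots$, so $\delta_n$ is admissible. \eop

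\section{The second order congruences}

\subsection{A Lie algebra attached to a root of unity}

Fix a complex root $\zeta$ of $\Phi$. Let ${\mathcal O}\subset\C(q)$ be the local ring at $\zeta$, and put $\hbar=q-\zeta$. We will use one basic fact:
\begin{equation}\label{comm}
[X_u,X_v]\in\hbar\,{\mathcal O}X_{u+v}\quad\mbox{if one of the vectors $u$, $v$, $u+v$ lies in $\wt\Lambda$.}
\end{equation}
Indeed, in all three cases $\ell$ divides $\omega(u,v)=\omega(u,u+v)$. The third case is responsible for the second order.

For $m\in\wt\Lambda$ we define two spaces $I_m\subset S_m$ of series supported in $m+P$. Call an exponent {\it special} if it lies in $m+\wt Q$, and {\it ordinary} otherwise. Special exponents lie in $\wt\Lambda$. The coefficients are required to lie in the following ideals:
$$
\begin{array}{c|cc}
&\mbox{special}&\mbox{ordinary}\\ \hline
S_m&{\mathcal O}&\hbar\,{\mathcal O}\\
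I_m&\hbar^2{\mathcal O}&\hbar\,{\mathcal O}
\end{array}
$$
So $S_m/I_m$ is the space of series on $(m+P)\cap(m+\wt Q)$ with coefficients in ${\mathcal O}/\hbar^2$.

\begin{lemma}\label{SI}
One has $S_mS_{m'}\subset S_{m+m'}$ and $S_mI_{m'}+I_{m}S_{m'}\subset I_{m+m'}$. Moreover,
$$
[S_m,S_{m'}]\subset\hbar\, S_{m+m'},\qquad [S_m,I_{m'}]\subset\hbar\, I_{m+m'} .
$$
\end{lemma}

{\bf Proof}. Consider one term of each factor.

If both exponents are special, so is their sum. The product of the coefficients lies in ${\mathcal O}$, and in $\hbar^2{\mathcal O}$ if one factor is from $I$. The commutator gains a factor $\hbar$ by (\ref{comm}).

If exactly one exponent is special, the sum is ordinary. The product is divisible by $\hbar$, and the commutator by $\hbar^2$.

If both are ordinary, the product and the commutator are divisible by $\hbar^2$. This suffices except for the last inclusion in the case of a special sum. There (\ref{comm}) supplies the third factor $\hbar$. \eop

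Let ${\mathfrak h}$ and ${\mathfrak k}$ be the spaces of series without constant term in $\hbar^{-1}S_0$ and $\hbar^{-1}I_0$. By Lemma \ref{SI}, ${\mathfrak h}$ is a complete graded Lie algebra and ${\mathfrak k}$ is an ideal in it. Moreover, ${\mathfrak h}$ preserves $S_m$ and $I_m$, and ${\mathfrak k}$ acts by zero on $S_m/I_m$.

\begin{lemma}\label{dilog}
The series $\log\Psi_i$ and $\log\wt\Psi_i$ lie in ${\mathfrak h}$, and their difference lies in ${\mathfrak k}$.
\end{lemma}

{\bf Proof}. We compare the coefficients of $X_{je_i}$, using (\ref{psi}). If $\ell_i$ does not divide $j$, the exponent is ordinary. The first coefficient is then regular at $\zeta$, and the second is zero.

Let $j=\ell_ij'$. Near $\zeta$ write $q_i^j=\sigma e^z$, where $\sigma=\pm1$ and $z$ is a local coordinate vanishing at $\zeta$. The two coefficients are
$$
\frac{(-1)^{j-1}\sigma}{2j\sinh z}\qquad\mbox{and}\qquad\frac{(-1)^{j'-1}\sigma^{\ell_i}}{2j'\sinh \ell_iz}.
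$$
The numerators are equal. This is clear for odd $\ell_i$, while for even $\ell_i$ one has $\sigma=(-1)^{j'}$. So the two functions have simple poles at $z=0$ with the same residue. Both are odd in $z$, and therefore their difference vanishes at $z=0$. \eop

\subsection{Proof of Theorem \ref{B}}

All coefficients in question lie in $\A$ by Proposition \ref{int}. The polynomial $\Phi$ is monic and has simple roots. So it is enough to prove the congruences in ${\mathcal O}$ for each root $\zeta$, with $\hbar$ in place of $\Phi$.

a) By Lemma \ref{dilog} and the functoriality in Lemma \ref{KS}, the elements $g$ and $\wt g$ lie in $\exp{\mathfrak h}$. They solve (\ref{norm}) there for the data $\sum\log\Psi_i$ and $\sum\log\wt\Psi_i$. These data agree modulo ${\mathfrak k}$. Applying functoriality again, we see that $g_+^\theta$ and $\wt g_+^{\,\theta}$ have the same image in $\exp({\mathfrak h}/{\mathfrak k})$ for every $\theta$. Hence they act in the same way on $S_m/I_m$.

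The spaces $S_m$ and $I_m$ are defined coefficient by coefficient. It follows that $\cc$ preserves both of them, and induces the operator $\wt\cc$ on the quotient. The same is then true of $\cc^{-1}=\sum(1-\cc)^j$ and $\wt\cc^{\,-1}$. Applying this to $X_m$, we get
$$
\vt_m\in S_m,\qquad \vt_m-\wt\vt_m\in I_m .
$$
Let $f$ and $\wt f$ be the two products in the theorem, and now put $m=m_1+\ldots+m_s$. By Lemma \ref{SI}, $f-\wt f\in I_m$. Therefore also $\cc(f)-\wt\cc(\wt f)\in I_m$. These two inclusions are the assertions about $a_v$ and $b_v$.

b) Let $K$ be the space of series on $m+P$ with coefficients in ${\mathcal O}$, whose coefficients at the points of $\wt\Lambda$ lie in $\hbar\,{\mathcal O}$. By (\ref{comm}), it is stable under the commutator with $X_n$ for every $n\in P^+$, and with $\hbar^{-1}X_n$ for $n\in P^+\cap\wt Q$. So it is stable under ${\mathfrak h}$, and hence under $\cc$ and $\cc^{-1}$. If $m\notin\wt\Lambda$, then $X_m\in K$, and thus $\vt_m\in K$. \eop

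\subsection{Proof of Corollary \ref{C}}

Let $a_N(q)\in\A$ be the quantum coefficient whose value at $q=1$ is $a(N)$. Put $\alpha_N(q)=a_N(q)+a_N(q^{-1})$. Let $\ell$ be an odd divisor of $N$. Then $Nm_j\in\wt\Lambda$ and $N(v-\sum m_j)\in\wt Q$, so (\ref{main}) applies. Denote by $\wt a(N,\ell)$ the value at $q=1$ of the corresponding coefficient for the $\ell$-dual seed.

That coefficient is a Laurent polynomial in $q^\ell$. So its symmetrization under $q\mapsto q^{-1}$ is constant modulo $(q^\ell-1)^2$. Since $\Phi_\ell(q)$ divides both $\Phi$ and $q^\ell-1$, we obtain
\begin{equation}\label{sym}
\alpha_N(q)\equiv2\,\wt a(N,\ell)\quad\mbox{modulo }\Phi_\ell(q)^2 .
\end{equation}

Take $\ell=p^j$ with $\rho<j\leq\nu$. Passing from $\ell/p$ to $\ell$ multiplies every $\ell_i$ by $p$. So multiplication by $p$ maps the $(\ell/p)$-dual seed into the $\ell$-dual one, rescaling the form and the numbers $\wt r_i$ by $p^2$. Hence $\wt a(N,\ell)=\wt a(N/p,\ell/p)$.

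Apply (\ref{sym}) to $(N,\ell)$, and also to $(N/p,\ell/p)$ with $q^p$ in place of $q$. As $\Phi_\ell(q)$ divides $\Phi_{\ell/p}(q^p)$, the difference $\alpha_N(q)-\alpha_{N/p}(q^p)$ is divisible by $\Phi_\ell(q)^2$. It is therefore divisible in $\A$ by $\prod_{\rho<j\leq\nu}\Phi_{p^j}(q)^2$. Now put $q=1$ and use $\Phi_{p^j}(1)=p$. \eop

\section{Mutations and the duality conjecture}

\subsection{Theta functions under a mutation}

We adapt the argument of \cite{GHKK}, Section 1.3. Fix a mutation $\ii\to\ii'$ in a direction $k$, and mark the objects attached to $\ii'$ by a prime. Put
$$
\tau(v)=v+\eps_k(v)e_k,\qquad T_k(v)=v+[\eps_k(v)]_+e_k .
$$
The map $\tau$ preserves $\omega$, so it acts on $\T$. For a seed of \cite{FG}, the map $T_k$ acts on the coordinates of $-v$ as the tropical mutation of the Langlands dual ${\mathcal A}$-space. The sign appears because we label theta functions by lowest terms.

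Choose a rational linear function on $\Lambda$, called the {\it height}, equal to $0$ on $e_k$ and to $1$ on the other $e_i$. Call a series {\it locally finite} if it has finitely many terms below any given height. The map $\mu_k$ preserves the height, and we apply it to such a series one height at a time. Write $f^\flat=\Psi_k^{-1}f\Psi_k$.

\begin{proposition}\label{mut}
a) The series $\vt_m$ and $\vt_m^\flat$ are locally finite, and $\vt_m^\flat=\vt'_{T_km}$.

b) Let $f$ and $f'=f^\flat$ be either the pair from a), or a pair of Laurent polynomials over $R$. Then $c'_{T_kv}(f')=c_v(f)$ for all $v$. If $\theta(e_k)\neq0$, then
\begin{equation}\label{transport}
f'_{\theta\circ\lambda^{-1}}=\lambda(f_\theta),\qquad\mbox{where }\ 
\lambda=\begin{cases}1&\mbox{if }\theta(e_k)>0,\\ \tau&\mbox{if }\theta(e_k)<0.\end{cases}
\end{equation}
\end{proposition}

{\bf Proof}. By functoriality, the part of $g$ of height zero is $\Psi_k$. So $g=\Psi_kh=h^*\Psi_k$, where $\log h$ and $\log h^*$ have positive height. Uniqueness of (\ref{fact}) gives
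\begin{equation}\label{two}
\begin{array}{lll}
g_0^\theta=h_0^\theta,& f_\theta=(h_+^\theta)^{-1}f^\flat\, h_+^\theta&\quad\mbox{if }\theta(e_k)>0,\\[1mm]
g_0^\theta=h_0^{*\theta},& f_\theta=(h_+^{*\theta})^{-1}f\, h_+^{*\theta}&\quad\mbox{if }\theta(e_k)<0 .
\end{array}
\end{equation}
For $\theta=\theta_v$, the first line applies if $\eps_k(v)<0$, and the second if $\eps_k(v)>0$. If $\eps_k(v)=0$, either line gives the right coefficient of $X_v$ in $f_\theta$, since $\Psi_k$ commutes with the monomials on the line $v+\Z e_k$. For such $v$ of positive height the same holds for $\log g_0^\theta$. Indeed, $g_0^\theta=\Psi_kh_0^\theta=h_0^{*\theta}\Psi_k$, and brackets of terms from $\ker\theta_v$ do not contribute to $X_v$.

Thus equations (\ref{norm}) determine $(\log h)_n$ for $\eps_k(n)\leq0$, and $(\log h^*)_n$ for $\eps_k(n)\geq0$, from the terms of smaller height. The relation $h^*=\mu_k(h)$ then gives the remaining terms of the same height. By (\ref{ad}), this last step only multiplies by polynomials. By induction on the height, $h$ and $h^*$ are locally finite, and they form the only locally finite solution of this system. In the same way, $(\vt_m,\vt_m^\flat)$ is locally finite, and is the only such pair with $c_v=\delta_{vm}$, where $c_v$ is computed from (\ref{two}).

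Formula (\ref{ad}) gives
$$
(\Ad\,\Psi'_k)^{-1}\circ(\Ad\,\Psi_k)^{-1}=\tau .
$$
Moreover $\eps'_k=-\eps_k$. For $i\neq k$ we have $e_i'=e_i$ if $\eps_k(e_i)\leq0$, and $e_i'=\tau e_i$ if $\eps_k(e_i)\geq0$. So the pair $(\tau h^*,h)$ solves the system for $\ii'$. Hence
$$
h'=\tau(h^*),\qquad h'^*=h,\qquad\mbox{and also}\quad (\Psi_k')^{-1}f'\,\Psi_k'=\tau(f).
$$
Substituting these into (\ref{two}) for $\ii'$, we get both formulas of b). They hold over $R$ because $h,h^*\in H$. The first formula, together with the uniqueness established above, gives $\vt_m^\flat=\vt'_{T_km}$. \eop

In particular, if $\vt_m$ is a Laurent polynomial, then so is $\vt'_{T_km}$, since it involves only finitely many heights. So such a theta function lies in $\LL_\A(\ii)$.

\subsection{Proof of Theorem \ref{E}}

Choose a linear function $\theta$ which is negative on all $e_i$ and injective on $Q$. Then $f_\theta=f$. Given a sequence of mutations $\ii\to\ldots\to\ii^\circ$, transport $\theta$ along it as in (\ref{transport}). Let $\lambda$ now denote the composition of the linear maps which occur, and $T$ the composition of the maps $T_k$. The vectors $\lambda^{-1}(e_i^\circ)$ are the $c$-vectors of the sequence. The sequence is called {\it reddening} if all of them lie in $-P$.

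Take a reddening sequence, and put $\psi=\lambda^{-1}T$. By Proposition \ref{mut}, $\lambda(\vt_m)$ is the expansion of $\vt^\circ_{Tm}$ at $\theta\circ\lambda^{-1}$. So it is supported in $Tm+P^\circ$. Hence $\vt_m$ is supported in the finite set
$$
(m+P)\cap(\psi(m)-P).
$$
Thus $\vt_m\in\LL_\A(\ii)$ and $m\in\psi(m)-P$.

Let $f\in\LL_R(\ii)$, and let $f^\circ$ be its expression in the seed $\ii^\circ$. Suppose that $c_v(f)\neq0$. Then $v\in{\rm supp}(f)+P$. Since $c^\circ_{Tv}(f^\circ)=c_v(f)$, we also have $Tv\in{\rm supp}(f^\circ)+P^\circ$. Therefore
$$
v\in\psi(v)-P\subset\lambda^{-1}{\rm supp}(f^\circ)-P .
$$
Only finitely many $v$ satisfy both conditions, so the sum $f=\sum c_v(f)\vt_v$ is finite. The $\vt_v$ are linearly independent over $R$, since $c_v(\vt_m)=\delta_{vm}$. So they form a basis.

Suppose now that $q^2$ has order $\ell$ in $R$. Then $\Phi=0$ in $R$. By Theorem \ref{B}, $\vt_m=\wt\vt_m$ for $m\in\wt\Lambda$, and these elements are central in $\T_R$. Let $f$ be a non-zero combination of the other theta functions, and $m$ a label of the least degree in it. Choose $u$ with $\omega(m,u)\notin\ell\Z$. Then $X_{m+u}$ occurs in $[f,\vt_u]$, so $f$ is not central in $\LL_R(\ii)$. Hence the center is spanned by the $\vt_m$ with $m\in\wt\Lambda$. By Theorem \ref{A} it equals $\LL_R(\wt\ii)$. \eop

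\section{The third order for the moduli space ${\mathcal M}_{0,d+3}$}

In this section $q=1$, and $p\geq5$ is a prime.

\subsection{Products of linear forms}

Take finitely many totally ordered variables $x_i$, and sums $L_\alpha=\sum_{i\in J_\alpha}x_i$ over finitely many non-empty sets $J_\alpha$. Call the first variable of $L_\alpha$ its {\it leading} variable. Expand each integer power of $L_\alpha$ in non-negative powers of its other variables. Given integers $a_\alpha$ and $b_i$, let $A(N)$ be the coefficient of $\prod x_i^{Nb_i}$ in $\prod L_\alpha^{Na_\alpha}$.

\begin{proposition}\label{lin}
If $p^\nu$ divides $N$ and $\nu\geq1$, then $A(N)\equiv A(N/p)$ modulo $p^{3\nu}$.
\end{proposition}

We use the Kazandzidis congruence for Morita's gamma function (\cite{R}, Chapter 7, Section 1.6):
\begin{equation}\label{kaz}
\frac{\Gamma_p(x+y)}{\Gamma_p(x)\Gamma_p(y)}\in1+xy(x+y)\Z_p\qquad\mbox{for } x,y\in p\Z_p .
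\end{equation}
The summation by blocks at the end of the proof is Beukers' method \cite{Be}.

\vskip 2mm
{\bf Proof}. For a negative integer $u$ put $u!=1/\prod_{u<j<0}j$. The multinomial theorem gives a finite sum
$$
A(N)=\sum_uW(u),\qquad W(u)=\prod_\alpha\frac{(Na_\alpha)!}{\prod_iu_{\alpha i}!}.
$$
Here $u=(u_{\alpha i})$, $i\in J_\alpha$, runs over the integer arrays with row sums $Na_\alpha$ and column sums $Nb_i$, in which an entry is negative exactly when it is the leading entry of a row with $a_\alpha<0$.

{\it The valuation of a term.} By Legendre's formula, a row with entries $u_i$ and sum $U$ contributes $\sum_{j\geq1}\bigl(\lfloor U/p^j\rfloor-\sum_i\lfloor u_i/p^j\rfloor\bigr)$ to $v_p(W)$. This remains true for $U<0$, when there is one negative factorial in the numerator and one in the denominator. All summands are non-negative. Hence
$$
v_p(W(u))\geq\sigma_1+\ldots+\sigma_\nu ,
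$$
where $\sigma_j$ is the sum of the fractional parts of all $u_{\alpha i}/p^j$.

For $0\leq j\leq\nu$, let $E_j$ be the set of entries not divisible by $p^j$. These sets increase with $j$. A row or a column which meets $E_j$ meets it at least twice, and its fractional parts add up to at least $1$. So there are three possibilities: $E_j$ is empty; or it consists of the four corners of a rectangle and $\sigma_j=2$; or $\sigma_j\geq3$. Let $s$ be the largest $j\leq\nu$ for which $E_j$ is empty. Let $t$ be the largest $j\leq\nu$ for which it is empty or a rectangle. Then
\begin{equation}\label{val}
v_p(W(u))\geq2(t-s)+3(\nu-t)=3\nu-2s-t .
\end{equation}

{\it Terms with $s\geq1$.} The map $u\mapsto u/p$ matches these terms with the terms of $A(N/p)$. One has
$$
\frac{W(u)}{W(u/p)}=\prod_\alpha\frac{\Gamma_p(Na_\alpha)}{\prod_i\Gamma_p(u_{\alpha i})}.
$$
In each row all entries are divisible by $p^t$, except possibly two entries $x,y$. For these, $p^s$ divides $x$ and $y$, and $p^t$ divides $x+y$. Apply (\ref{kaz}) first to $x,y$, and then add the other entries one at a time. We see that the ratio lies in $1+p^{2s+t}\Z_p$. By (\ref{val}), $W(u)\equiv W(u/p)$ modulo $p^{3\nu}$.

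{\it Terms with $s=0$.} We must show that their sum vanishes modulo $p^{3\nu}$. By (\ref{val}) we may assume that $t\geq1$. Put $M=p^t$. The entries of the rectangle, listed cyclically, are
$$
Mk_1+z,\quad Mk_2-z,\quad Mk_3+z,\quad Mk_4-z,\qquad 0<z<M,\quad p\nmid z .
$$
Let $z$ vary, keeping the integers $k_j$ and all other entries fixed. This preserves the row and column sums, the signs of the entries, and the number $t$. So the terms fall into such families. Within a family $W=W_0\,w(z)$, where $W_0$ does not depend on $z$, and
$$
w(z)=\frac1{(Mk_1+z)(Mk_3+z)}\prod_{0<i<z}\frac{(1-Mk_2/i)(1-Mk_4/i)}{(1+Mk_1/i)(1+Mk_3/i)} .
$$
Since $w(z)$ is a $p$-adic unit, $v_p(W_0)\geq3\nu-t$. It remains to prove that $\sum_zw(z)\equiv0$ modulo $p^t$.

Let $C_j(z)$ be the part of the last product taken over the multiples $i$ of $p^j$. Then $C_t=1$, and modulo $p^t$
$$
w(z)\equiv z^{-2}C_1(z)=z^{-2}\Bigl(1+\sum_{j=1}^{t-1}\bigl(C_j(z)-C_{j+1}(z)\bigr)\Bigr).
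$$
The difference $C_j-C_{j+1}$ is divisible by $p^{t-j}$, and depends only on $\lfloor z/p^j\rfloor$. The sum of $z^{-2}$ over the units modulo $p^j$ vanishes modulo $p^j$: the substitution $z\mapsto2z$ divides it by $4$, and $p\neq3$. So each summand in the parentheses contributes zero modulo $p^t$. \eop

\subsection{Proof of Theorem \ref{D}}

In finite type every label can be moved by mutations to the cone where all $\eps_i\geq0$, and all theta functions are cluster monomials \cite{GHKK}. For $v$ in this cone, $g_+^{\theta_v}=1$, so $c_v$ is a Laurent coefficient. By Proposition \ref{mut}, it is therefore enough to treat Laurent coefficients in an arbitrary seed. Put $y_i=X_{e_i}$. Then $a(N)$ is the constant term of $f^N$, where $f$ is a Laurent monomial in the $y_i$ times a product of $F$-polynomials.

The seed comes from a triangulation of a $(d+3)$-gon. We realize the $y_i$ as the corresponding cross-ratios of points $z_0,\ldots,z_{d+2}$, as in \cite{FG}, Section 1.3. The cluster variables are the Pl\"ucker coordinates. By the separation formula \cite{FZ}, each of them is its $F$-polynomial, evaluated at the cross-ratios, times a Laurent monomial in Pl\"ucker coordinates. Put $z_0=\infty$ and $x_i=z_{i+1}-z_i$ for $1\leq i\leq d+1$. It follows that $f$ is a Laurent monomial of degree zero in the sums $x_i+x_{i+1}+\ldots+x_j$.

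The form $\Omega=\bigwedge_i d\log y_i$ is invariant under mutations up to sign. Using the triangulation whose diagonals all start at $z_0$, we get
$$
\Omega=\pm\bigwedge_i d\log(x_i/x_{i+1}).
$$
Give the $y_i$ positive weights which are linearly independent over $\Q$, and expand rational functions in monomials of increasing weight. Comparing the constant terms in the last identity shows that the leading exponents of the ratios $x_i/x_{i+1}$ are linearly independent. So the weights of the ratios define a total order on the $x_i$. The expansion of $f^N$ from Section 6.1, taken for this order, converges to its expansion in the $y_i$.

If $x^u\neq1$ is a monomial of degree zero, the form $x^u\Omega$ is exact. So the constant term of $x^u$ with respect to the $y_i$ vanishes. Thus $a(N)$ equals the constant term of $f^N$ with respect to the $x_i$, and Proposition \ref{lin} applies. \eop

\end{document}
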